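\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
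\newtheorem{remark}[theorem]{Remark}

\title[$3$-Sasaki structures via the Thomas cone]{$3$-Sasaki structures and their projective infinity via the Thomas cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gover, Neusser and Willse proved that a parallel hyperk\"ahler structure on the tractor bundle of a projective manifold splits the manifold into open $3$-Sasaki strata and a hypersurface with a Biquard--Fefferman conformal structure. We give a direct proof, valid in every signature, that takes place on the Thomas cone. The cone is hyperk\"ahler, and the strata come from level sets of its potential. On the zero level set a single tautological form identifies Biquard's CR twistor space, and the potential itself solves Fefferman's Monge--Amp\`ere equation. The argument needs no curved orbit theory, no conformal tractor connection and no holonomy characterisation of Fefferman spaces. It also yields the projective compactification and the description of the quaternionic K\"ahler quotients.
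\end{abstract}

\maketitle

\section{Introduction}

A $3$-Sasaki manifold is a (pseudo-)Riemannian manifold with a hyperk\"ahler metric cone \cite{BG}. On a metric cone the Euler field has positive length everywhere. Projective geometry provides a cone that is free of this restriction: a projective manifold $(M,\mathbf p)$ has a canonical tractor bundle $\cT$ with connection, and this can be viewed as the tangent bundle of an affine manifold $\hM$ of one dimension more, the Thomas cone \cite{BEG}. Armstrong used this cone to relate projective holonomy to Sasaki and $3$-Sasaki geometry \cite{Arm}.

Gover, Neusser and Willse \cite[Theorem 3.6]{GNW2} determined what happens when the Euler field is allowed to become null. If $\dim M\geq 11$ and $\cT$ has a parallel hyperk\"ahler structure, so that its holonomy reduces to $\Sp(p,q)$, then
\[
M=M_+\cup M_0\cup M_- .
\]
The open sets $M_\pm$ are $3$-Sasaki, and the hypersurface $M_0$ between them has a Biquard--Fefferman conformal structure. This means that $M_0$ is locally the Fefferman space \cite{Fef} of the CR twistor space \cite{Biq} of a quaternionic contact manifold.

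Their proof rests on two substantial theorems. The first is their unitary result \cite[Theorem B]{GNW1}, which uses the curved orbit theory of \cite{CGH} and identifies $\cT|_{M_0}$ with the normal conformal tractor bundle. The second is Alt's holonomy characterisation of quaternionic contact Fefferman spaces \cite[Theorem A]{Alt1}, formulated there in signature $(4n+3,3)$, which compares the normalisation conditions of two parabolic geometries. Matching Alt's spaces with the composite of the constructions of Biquard and Fefferman takes a further comparison \cite{Alt2}.

In this article we prove the same theorem without any of these results. The cone $\hM$ is hyperk\"ahler, and the squared length $r$ of its Euler field is a K\"ahler potential. The level sets $r=\pm1$ are the $3$-Sasaki strata. The null cone $\cC=\{r=0\}$ has the successive local quotients
\[
\cC\longrightarrow M_0=\cC/\R_+\longrightarrow Z=\cC/\C^*\longrightarrow N=\cC/\HH^* ,
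\]
and $N$ is visibly quaternionic contact. Both remaining identifications come from the parallel holomorphic volume form of $\hM$. Its contraction with the Euler field spans the canonical bundle of Biquard's twistor space, so $Z$ is that twistor space. Its length is constant, and this is Fefferman's Monge--Amp\`ere equation for $r$, so $M_0$ is the Fefferman space of $Z$. We compute no curvature beyond reading off the Einstein constants.

Several of the ideas are borrowed. The relation between hyperk\"ahler cones, their potentials and quaternionic K\"ahler quotients is due to Swann \cite{Swa}. The complex contact form in Lemma \ref{twistor} is familiar from twistor theory and from \cite{Biq}, and LeBrun \cite{LeB} used its three-dimensional analogue to define a CR structure. The closest work to our last step is that of Marugame \cite{Mar}. He goes in the opposite direction, from a real-analytic conformal $3$-manifold to a hyperk\"ahler metric whose potential solves Fefferman's equation, and he suggests a quaternionic contact analogue.

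Section \ref{background} fixes the definitions and describes the twistor CR structure by one differential form. In Section \ref{main} we construct the cone and prove the stratification theorem, Theorem \ref{strat}. We then deduce the accompanying results of \cite{GNW2} on compactification (Theorem \ref{compact}) and on the leaf space (Theorem \ref{leaf}). The converse and the case of dimension $7$ are discussed in closing remarks.

We work in the smooth category, and $M$ is connected.

\section{Background}\label{background}

\subsection{Hyperk\"ahler and $3$-Sasaki structures}

A \emph{Hermitian hypercomplex structure} on a real vector space consists of a non-degenerate symmetric form $h$ and skew-adjoint complex structures $\I_1,\I_2,\I_3$ with $\I_1\I_2=\I_3$. The space is then an $\HH$-module, and $h$ has signature $(4p,4q)$ for some $p,q$. We write
\[
\omega_a=h(\I_a\,\cdot\,,\,\cdot\,),\qquad \Omega=\omega_2+i\omega_3 .
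\]
Complex notions always refer to $\I_1$; thus $\Omega$ is a non-degenerate $(2,0)$-form. A parallel field of such structures is called \emph{hyperk\"ahler}. In any formula containing all three of the indices $a,b,c$, they are a cyclic permutation of $1,2,3$.

\begin{definition}
A \emph{$3$-Sasaki structure} is a (pseudo-)Riemannian metric $g$ with Killing fields $k_1,k_2,k_3$ such that
\[
g(k_a,k_b)=\delta_{ab},\qquad [k_a,k_b]=-2k_c,\qquad
(\nabla_\xi\nabla k_a)(\zeta)=g(k_a,\zeta)\xi-g(\xi,\zeta)k_a .
\]
\end{definition}

\subsection{Projective geometry}

We follow \cite{BEG}. A projective structure $\mathbf p$ is a class of torsion-free connections related by the changes
\[
\nabla'_\xi\zeta=\nabla_\xi\zeta+\Upsilon(\xi)\zeta+\Upsilon(\zeta)\xi,\qquad \Upsilon\in\Gamma(T^*M).
\]
Let $\cE(w)$ be the bundle of projective densities of weight $w$. A \emph{scale} is a positive section $\sigma$ of $\cE(1)$. It is parallel for a unique $\nabla\in\mathbf p$, and replacing $\sigma$ by $f\sigma$ changes $\nabla$ by $\Upsilon=-df/f$. The Schouten tensor $\Rho=\Ric/(\dim M-1)$ of a scale is symmetric.

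The tractor bundle $\cT$ comes with a canonical inclusion $X\colon\cE(-1)\to\cT$. A scale trivialises the density bundles and gives a splitting $\cT=TM\oplus\R$ in which $X=(0,1)$ and
\begin{equation}\label{tractor}
\nabla^{\cT}_\xi(\zeta,f)=\bigl(\nabla_\xi\zeta+f\xi,\ df(\xi)-\Rho(\xi,\zeta)\bigr).
\end{equation}
For an endomorphism $\mathbb A$ of $\cT$, the vector field $\Pi(\mathbb A)$ is the $TM$-component of $\mathbb AX$.

\subsection{Quaternionic contact structures and their twistor spaces}

\begin{definition}
Let $N$ have dimension $4n+3\geq7$. A \emph{quaternionic contact structure} of signature $(p',q')$ is a distribution $H$ of corank $3$ that is locally the common kernel of $1$-forms $\eta_1,\eta_2,\eta_3$ with
\begin{equation}\label{qc}
d\eta_a|_H=2g(I_a\,\cdot\,,\,\cdot\,)
\end{equation}
for a Hermitian hypercomplex structure $(g,(I_a))$ of signature $(4p',4q')$ on $H$. It is \emph{integrable} if there are \emph{Reeb fields} $R_a$, meaning that
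\begin{equation}\label{reeb}
\eta_a(R_b)=\delta_{ab},\qquad d\eta_a(R_b,Y)+d\eta_b(R_a,Y)=0\quad\text{for all }Y\in H .
\end{equation}
\end{definition}

Integrability is automatic for $n\geq2$. For $n=1$ it is Duchemin's condition \cite{Duc}, which is equivalent to the vanishing of torsion required in \cite{GNW2}; see \cite[Section 2]{Alt1}.

The value of $(\eta_a)$ at a point determines $d\eta_a|_H$ there. It therefore determines $(g,(I_a))$, since $d\eta_b(I_c\,\cdot\,,\,\cdot\,)=d\eta_a$ on $H$. Acting on $(\eta_a)$ by an element of $\R_+\times\SO(3)$ rescales $g$ by the first factor and rotates $(I_a)$ by the second. We call the triples in this orbit \emph{admissible coframes}.

The \emph{twistor space} $Z\to N$ is the $2$-sphere bundle of complex structures in $Q=\spn\{I_a\}$. We recall its CR structure for integrable $H$ (see \cite[II.5]{Biq}, \cite[Section 5]{Duc} or \cite[Section 3]{Alt2}). Fix $g$, and let $\kappa_a$ be the $2$-form $g(I_a\,\cdot\,,\,\cdot\,)$, extended by zero on the Reeb fields. The Biquard connection acts on $Q$ by $\nabla I_a=\alpha_c\otimes I_b-\alpha_b\otimes I_c$, where
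\begin{equation}\label{structure}
d\eta_a=2\kappa_a-\eta_b\wedge\alpha_c+\eta_c\wedge\alpha_b-\lambda\,\eta_b\wedge\eta_c
\end{equation}
for a function $\lambda$ \cite[Proposition 3.1]{IV}. This is the only property of the connection that we use. In any signature, \eqref{reeb} ensures that \eqref{structure} has a unique solution $(\alpha_a)$ for each $\lambda$, and the value of $\lambda$ will not matter.

Near a point of $Z$, choose an admissible coframe for $g$, depending on the point of $Z$, whose first complex structure $I_1$ is that point. Call it \emph{adapted}, and regard $\eta_a,\kappa_a,\alpha_a$ as forms on $Z$. Equation \eqref{structure} computes the covariant exterior derivative of the $Q$-valued form $\sum\eta_aI_a$, so it remains true on $Z$.

Biquard's CR structure lives on $\ker\eta_1$. It acts by $I_1$ on the horizontal lift of $H$, it sends the lift of $R_2$ to that of $R_3$, and it acts by $A\mapsto I_1A$ along the fibres. A vertical vector $v$ corresponds to $A=\alpha_3(v)I_2-\alpha_2(v)I_3$. Hence the annihilator of $T^{0,1}Z$ is spanned by
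\begin{equation}\label{forms}
\eta_1,\qquad \eta:=\eta_2+i\eta_3,\qquad \alpha_2+i\alpha_3,\qquad\text{and the $(1,0)$-forms of }(H,I_1),
\end{equation}
the last being extended by zero on the Reeb fields. The top exterior power of this annihilator is the \emph{canonical bundle}. It determines the CR structure, because $T^{0,1}Z$ is the kernel of any of its non-zero elements.

\begin{lemma}\label{twistor}
For any adapted coframe, $\eta\wedge(d\eta)^{n+1}$ spans the canonical bundle of $Z$.
\end{lemma}

\begin{proof}
By \eqref{structure},
\[
d\eta\equiv 2(\kappa_2+i\kappa_3)-i\,\eta_1\wedge(\alpha_2+i\alpha_3)\pmod{\eta}.
\]
The form $\kappa_2+i\kappa_3$ is a non-degenerate $(2,0)$-form on $(H,I_1)$, which has complex rank $2n$. So $\eta\wedge(d\eta)^{n+1}$ is a non-zero constant times
$\eta\wedge\eta_1\wedge(\alpha_2+i\alpha_3)\wedge(\kappa_2+i\kappa_3)^n$, and this is the product of a basis of \eqref{forms}.
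\end{proof}

\begin{remark}
In indefinite signature \cite{GNW2} takes the twistor space from \cite[Section 4.5.5]{CS}. The lemma holds for that definition too, so the two definitions agree. (In definite signature this agreement is the theorem of \cite{Alt2}.)

To see this, let $v$ be a non-zero null vector in $\HH^{p'+1,q'+1}$. Let $\gamma$ be the canonical $\mathfrak{sp}(p'+1,q'+1)$-valued Cartan connection of $N$, on the bundle $\mathcal G$. It is torsion-free, which means that its curvature $K$ preserves $\HH v$. In \cite{CS}, $Z$ is the quotient of $\mathcal G$ by the stabiliser of $\C v$, and $T^{0,1}Z$ is cut out by the complex-linear components of $\gamma v$ modulo $\C v$. At each point the forms $\theta_a=\omega_a(v,\gamma v)$ are an admissible coframe whose $I_1$ is the image point in $Z$. So $\theta=\theta_2+i\theta_3$ is a non-vanishing multiple of $\eta$. Since $\omega_a(v,Kv)=0$,
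\[
d\theta_a(x,y)=-\omega_a\bigl(v,[\gamma(x),\gamma(y)]v\bigr)=2\omega_a\bigl(\gamma(x)v,\gamma(y)v\bigr).
\]
Thus $\theta\wedge(d\theta)^{n+1}$ is a non-zero constant times the pullback by $\gamma v$ of $\iota_v\Omega^{n+2}$. The latter is a complex volume form on $\HH^{p'+1,q'+1}/\C v$, which proves the claim.
\end{remark}

\subsection{Fefferman spaces}\label{feff}

We use Fefferman's original definition \cite{Fef}. It applies to Levi forms of any signature and agrees with the intrinsic definitions of \cite{BDS,Lee}; see \cite[Section 1]{Mar}. A Levi non-degenerate hypersurface $\Sigma\subset\C^\ell$ has local defining functions $\rho$ such that
\begin{equation}\label{MA}
|\cJ(\rho)|=1+O(\rho^2),\qquad\text{where}\quad
\cJ(\rho)=\det\begin{pmatrix}\rho&\rho_{\bar\nu}\\ \rho_\mu&\rho_{\mu\bar\nu}\end{pmatrix}_{1\le\mu,\nu\le \ell}.
\end{equation}
The \emph{Fefferman metric} is the restriction of
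\begin{equation}\label{ambient}
\sum_{A,B=0}^{\ell}\frac{\partial^2\bigl(|z^0|^2\rho\bigr)}{\partial z^A\,\partial\bar z^B}\,dz^A\,d\bar z^B
\end{equation}
to $\{|z^0|=1\}\times\Sigma$. Its conformal class is a local CR invariant. Its overall sign is fixed by asking that the contact form $i(\bar\partial\rho-\partial\rho)$ be positive for a given co-orientation; on a twistor space we use the co-orientation given by $\eta_1$.

\begin{definition}[{\cite[Section 3.2]{GNW2}}]
A conformal structure is \emph{Biquard--Fefferman} if it is locally isomorphic to the Fefferman conformal structure of the CR twistor space of an integrable quaternionic contact manifold.
\end{definition}

\section{Main Results}\label{main}

\subsection{The Thomas cone}

Let $\pi\colon\hM\to M$ be the $\R_+$-bundle of positive elements of $\cE(-1)$, and let $E$ be its Euler field. A scale gives $\hM=M\times\R_+$, with fibre coordinate $t$ and $E=t\partial_t$. We then regard vector fields on $M$ as $t$-independent fields on $\hM$. The following is classical.

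\begin{lemma}\label{cone}
There is a canonical isomorphism $T\hM\cong\pi^*\cT$. It turns $\nabla^\cT$ into a torsion-free connection $\hn$ such that, in any scale and for vector fields $\xi,\zeta$ on $M$,
\begin{equation}\label{gauss}
\hn E=\Id,\qquad \hn_\xi\zeta=\nabla_\xi\zeta-\Rho(\xi,\zeta)E .
\end{equation}
\end{lemma}

\begin{proof}
The inclusion $X$ defines a tautological section $e$ of $\pi^*\cT$, and in a scale $e=(0,t)$. By \eqref{tractor}, the map $v\mapsto\nabla^\cT_ve$ sends $\xi+fE$ to $t(\xi,f)$. So it is an isomorphism, it sends $E$ to $e$, and \eqref{gauss} follows from \eqref{tractor}. The torsion vanishes because $\nabla$ is torsion-free, $\Rho$ is symmetric and $\hn_E\xi=\xi=\hn_\xi E$.
\end{proof}

\subsection{Projective structures with holonomy in \texorpdfstring{$\Sp(p,q)$}{Sp(p,q)}}

We can now state and prove \cite[Theorem 3.6]{GNW2}. The fields called $i,j,k$ there are our $k_1,k_2,k_3$.

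\begin{theorem}\label{strat}
Let $(M,\mathbf p)$ be a projective manifold with $\dim M\geq11$ whose tractor bundle has a parallel hyperk\"ahler structure $(h,(\I_a))$. Then $\dim M=4m+3$, and $h$ has signature $(4p,4q)$ with $p+q=m+1$. The vector fields $k_a=\Pi(\I_a)$ are linearly independent at every point. Write $M=M_+\cup M_0\cup M_-$ according as $\tau=h(X,X)$ is positive, zero or negative.
\begin{enumerate}
\item[(a)] The sets $M_\pm$ are open and, when non-empty, carry canonical $3$-Sasaki structures $(g_\pm,(k_a))$. The signature of $g_+$ is $(4p-1,4q)$, and that of $g_-$ is $(4q-1,4p)$. Their Levi-Civita connections belong to $\mathbf p$, and $\Ric_\pm=(4m+2)g_\pm$.
\item[(b)] The set $M_0$, when non-empty, is a smooth separating hypersurface with a canonical oriented Biquard--Fefferman conformal structure $\mathbf c$ of signature $(4p-1,4q-1)$. The underlying quaternionic contact structure has signature $(p-1,q-1)$ and lives on the local leaf space of $\spn\{k_a\}|_{M_0}$.
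\end{enumerate}
If $h$ is positive or negative definite, then $M=M_+$ or $M=M_-$ respectively.
\end{theorem}

\begin{proof}
The claims about the dimension, the signature of $h$ and the definite case are linear algebra. By Lemma \ref{cone}, $(h,(\I_a))$ is a hyperk\"ahler structure on $\hM$ with Levi-Civita connection $\hn$. Put
\[
r=h(E,E),\qquad E_a=\I_aE,\qquad \theta_a=h(E_a,\,\cdot\,)=\iota_E\omega_a,\qquad
\cV=\spn\{E,E_1,E_2,E_3\}.
\]
In a scale, $r=t^2\tau$. Since $\hn E=\Id$ and $\hn E_a=\I_a$, we have
\begin{gather}
dr=2h(E,\,\cdot\,),\qquad d\theta_a=2\omega_a,\qquad h(E,E_a)=0,\qquad h(E_a,E_b)=r\delta_{ab},\label{id1}\\
[E,E_a]=0,\qquad [E_a,E_b]=-2E_c,\label{id2}\\
\cL_Eh=2h,\qquad \cL_{E_b}h=0,\qquad \cL_E\I_a=0,\qquad \cL_{E_b}\I_a=[\I_a,\I_b].\label{id3}
\end{gather}
Hence $\cV$ is involutive, and it has rank $4$ because $\HH$ is a division algebra. The field $E_a$ projects to $k_a$. So the $k_a$ are pointwise independent and $[k_a,k_b]=-2k_c$.

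\smallskip
\noindent (a) Replacing $h$ by $-h$ exchanges $M_+$ and $M_-$, so it suffices to treat $M_+$. In the scale $\tau^{1/2}$ we have $r=t^2$. Identify $M_+$ with the hypersurface $\{t=1\}=\{r=1\}$, which has unit normal $E$. The induced metric $g=g_+$ has signature $(4p-1,4q)$. Now \eqref{gauss} is the Gauss formula of this hypersurface. Thus $\nabla\in\mathbf p$ is the Levi-Civita connection of $g$, and
\[
\Rho(\xi,\zeta)=-h(\hn_\xi\zeta,E)=h(\zeta,\hn_\xi E)=g(\xi,\zeta).
\]
Therefore $\Ric=(4m+2)g$. By \eqref{id1} and \eqref{id3}, the $E_a$ are tangent to the hypersurface and restrict to orthonormal Killing fields $k_a$. By \eqref{gauss},
\[
\nabla_\zeta k_a=\I_a\zeta+g(k_a,\zeta)E .
\]
Apply $\hn_\xi$, take tangential parts and subtract $\nabla_{\nabla_\xi\zeta}k_a$. The result is
$(\nabla_\xi\nabla k_a)(\zeta)=-g(\xi,\zeta)k_a+g(k_a,\zeta)\xi$, so the structure is $3$-Sasaki.

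\smallskip
\noindent (b) \emph{Step 1: the conformal structure.}
Since $dr$ vanishes nowhere, $\cC=\{r=0\}$ is a hypersurface with $T\cC=E^\perp$. It is invariant under $\R_+$. So $M_0=\cC/\R_+$ is a hypersurface across which $\tau$ changes sign, and it separates $M_+$ from $M_-$. The complex orientation of $\hM$, together with $E$ and $dr$, orients $M_0$. The restriction of $h$ to $T\cC$ has kernel $\R E$, and $\cL_Eh=2h$. Its pullbacks by sections of $\cC\to M_0$ therefore form a conformal class $\mathbf c$ of signature $(4p-1,4q-1)$.

The rest of the proof takes place in a neighbourhood $U\subset\cC$ of an arbitrary point, which we shrink as needed.

\smallskip
\noindent\emph{Step 2: the quaternionic contact structure.}
Along $\cC$ the bundle $\cV$ is totally null, so $\cV\subset\cV^\perp\subset T\cC$. Let $\varpi\colon U\to N$ be the projection to the leaf space of $\cV$, with connected fibres. Then $N$ is also the local leaf space of $\spn\{k_a\}$ in $M_0$, and $\dim N=4n+3$ with $n=m-1\geq1$.

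The common kernel of the $\theta_a$ in $T\cC$ is $\cV^\perp$, which has corank $3$. So at each $u\in U$ they are the pullbacks of three independent covectors $\eta^u_a$ at $\varpi(u)$. By \eqref{id2} and \eqref{id3},
\begin{equation}\label{rotate}
\cL_E\theta_a=2\theta_a,\qquad \cL_{E_a}\theta_a=0,\qquad \cL_{E_b}\theta_a=-\cL_{E_a}\theta_b=2\theta_c .
\end{equation}
Thus, as $u$ moves in a fibre of $\varpi$, the triple $(\eta^u_a)$ changes by elements of $\R_+\times\SO(3)$. The field $E$ generates the dilations, and $E_a$ generates the rotations about the $a$-th axis. In particular the kernel $H\cong\cV^\perp/\cV$ of the triple depends only on the point of $N$.

Let $s$ be any section of $\varpi$, and put $\eta_a=s^*\theta_a$. The isomorphism $H\cong s^*(\cV^\perp/\cV)$ gives $H$ a Hermitian hypercomplex structure of signature $(4p-4,4q-4)$. The equation $d\eta_a=2s^*\omega_a$, restricted to $H$, is \eqref{qc}. So $H$ is quaternionic contact of signature $(p-1,q-1)$, and every $(\eta^u_a)$ is an admissible coframe.

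To prove integrability, choose a section $F$ of $s^*T\hM$ with $h(F,E)=1$ that is orthogonal to the $E_a$ and to $s_*H$. This is possible because $s_*H\cap\cV=0$. Then $\I_bF\in E^\perp=T\cC$, and we put $R_b=\varpi_*(\I_bF)$. The vectors $s_*R_b$ and $\I_bF$ differ by an element of $\cV$. Hence, for $Y\in H$,
\[
\eta_a(R_b)=h(\I_aE,\I_bF)=\delta_{ab},\qquad
d\eta_a(R_b,Y)=2h(\I_a\I_bF,s_*Y).
\]
The last expression is skew in $a,b$, since $\I_a\I_b+\I_b\I_a=-2\delta_{ab}$ and $F\perp s_*H$. This is \eqref{reeb}.

\smallskip
\noindent\emph{Step 3: the twistor space.}
Let $Z$ be the twistor space of $N$. Define $\Phi\colon U\to Z$ by sending $u$ to the complex structure $I_1$ of the coframe $(\eta^u_a)$. By \eqref{rotate}, $E$ and $E_1$ fix $I_1$, while $E_2$ and $E_3$ move it in independent directions. So $\Phi$ is a submersion with vertical bundle $\spn\{E,E_1\}$.

Now let $(\eta_a)$ be an adapted coframe on $Z$. The admissible coframes $(\theta_a)$ and $(\Phi^*\eta_a)$ have the same $I_1$, so they differ by a dilation and a rotation about the first axis. That is, on $U$,
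\begin{equation}\label{compare}
\theta_1=|f|\,\Phi^*\eta_1,\qquad \theta:=\theta_2+i\theta_3=f\,\Phi^*\eta
\end{equation}
for a nowhere-vanishing complex function $f$. Since $\theta=\iota_E\Omega$ and $d\theta=2\Omega$, we get
\begin{equation}\label{canonical}
f^{m+1}\,\Phi^*\bigl(\eta\wedge(d\eta)^{m}\bigr)=\theta\wedge(d\theta)^m=\frac{2^m}{m+1}\,\iota_E\Omega^{m+1}\big|_{U}.
\end{equation}
By Lemma \ref{twistor}, $\iota_E\Omega^{m+1}$ therefore spans the pullback of the canonical bundle of $Z$.

\smallskip
\noindent\emph{Step 4: the Fefferman metric.}
The complex structure $\I_1$ is parallel for a torsion-free connection, so it is integrable. By \eqref{id3}, the nowhere-vanishing field $\frac12(E-iE_1)$ is holomorphic. Put $\ell=2m+1$, and choose holomorphic coordinates $z^0,z^1,\dots,z^\ell$ on $\hM$ in which this field is $z^0\partial/\partial z^0$, with $z^0=1$ at our chosen point. Write $z=(z^1,\dots,z^\ell)$.

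We have $dr(E)=2r$ and $dr(E_1)=0$. The $(\ell+1,0)$-form $\Omega^{m+1}$ is closed, hence holomorphic, and $\cL_E\Omega^{m+1}=(\ell+1)\Omega^{m+1}$. It follows that
\begin{equation}\label{coords}
r=|z^0|^2\rho(z),\qquad \Omega^{m+1}=\phi(z)\,(z^0)^\ell\,dz^0\wedge dz^1\wedge\dots\wedge dz^\ell ,
\end{equation}
with $\phi$ holomorphic and nowhere zero. After replacing $z^1$ by a primitive of $\phi$ with respect to $z^1$, we may assume that $\phi$ is constant.

By \eqref{id1},
\begin{equation}\label{potential}
\theta_1=-\tfrac12\,dr\circ\I_1=\tfrac i2(\bar\partial r-\partial r),\qquad \omega_1=\tfrac i2\,\partial\bar\partial r .
\end{equation}
So $h$ is exactly the metric \eqref{ambient}, and $\det(r_{A\bar B})=|z^0|^{2\ell}\cJ(\rho)$. The top-degree forms $\omega_1^{\ell+1}$ and $\Omega^{m+1}\wedge\overline\Omega{}^{m+1}$ are parallel and non-zero, so their ratio is constant. By \eqref{coords}, this says that $\cJ(\rho)$ is a non-zero constant. Multiplying $z^1$ by a constant, we obtain $|\cJ(\rho)|=1$. Thus $\Sigma=\{\rho=0\}\subset\C^\ell$ is Levi non-degenerate, and $\rho$ solves \eqref{MA} with no error term.

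The submersions $z\colon U\to\Sigma$ and $\Phi\colon U\to Z$ have the same vertical bundle. They therefore identify an open subset of $Z$ with an open subset of $\Sigma$. By \eqref{coords}, $\iota_E\Omega^{m+1}$ is a non-vanishing multiple of $dz^1\wedge\dots\wedge dz^\ell$, which spans the canonical bundle of $\Sigma$. So, by \eqref{canonical}, the identification is a CR isomorphism. By \eqref{compare} and \eqref{potential}, it preserves the co-orientations.

Finally, $\{|z^0|=1\}\times\Sigma$ is a local section of $\cC\to M_0$. The restriction of $h$ to it represents $\mathbf c$ by Step 1, and it is the Fefferman metric of $\Sigma$ by Section \ref{feff}. Hence $\mathbf c$ is locally the Fefferman conformal structure of the twistor space of $(N,H)$.
\end{proof}

\subsection{Compactification and the local leaf space}

The cone also gives short proofs of \cite[Theorems 3.7 and 3.17]{GNW2}. We keep the hypotheses and notation of Theorem \ref{strat} and its proof. Following \cite{CG}, a connection on the interior of a manifold with boundary is \emph{projectively compact of order $2$} if, for a defining function $x$ of the boundary, its projective change by $\Upsilon=dx/(2x)$ extends smoothly to the boundary.

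\begin{theorem}\label{compact}
If $M_0\neq\emptyset$, then $M_\pm\cup M_0$ is a projective compactification of order $2$ of $(M_\pm,g_\pm)$, and the conformal structure at infinity is $\pm\mathbf c$.
\end{theorem}

\begin{proof}
Fix a scale on $M$, with connection $\nabla$. Then $\tau$ becomes a defining function for $M_0$. The Levi-Civita connection of $g_\pm$ is that of the scale $|\tau|^{1/2}$, so its change by $d\tau/(2\tau)$ is the smooth connection $\nabla$.

Let $h'$ be the restriction of $h$ to $\{t=1\}$. Then $h=\tau\,dt^2+t\,dt\,d\tau+t^2h'$. Setting $t=|\tau|^{-1/2}$ gives
\[
g_\pm=\frac{h'}{\tau}-\frac{d\tau^2}{4\tau^2}.
\]
So the tangential part of $|\tau|g_\pm$ has boundary value $\pm h'|_{TM_0}$, which represents $\pm\mathbf c$.
\end{proof}

\begin{theorem}\label{leaf}
Let $\tM$ be a sufficiently small local leaf space of $\spn\{k_a\}$, and let $\tM_\pm$ and $\tM_0$ be the images of the strata. The $\I_a$ induce a quaternionic structure $\tQ$ on $\tM$, and the following hold.
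\begin{enumerate}
\item[(a)] The metrics $g_\pm$ descend to quaternionic K\"ahler metrics $\tilde g_\pm$ on the open sets $\tM_\pm$. Their signatures are $(4p-4,4q)$ and $(4q-4,4p)$ respectively, and $\widetilde{\Ric}_\pm=(4m+8)\tilde g_\pm$.
\item[(b)] The maximal $\tQ$-invariant subbundle of $T\tM_0$ is the quaternionic contact distribution of Theorem \ref{strat}(b).
\end{enumerate}
\end{theorem}

\begin{proof}
View $\tM$ as the leaf space of $\cV$ in $\hM$, so that $T\tM$ pulls back to $T\hM/\cV$. By \eqref{id3}, $\spn\{\I_a\}$ descends to an almost quaternionic structure $\tQ$.

By \eqref{id2}, locally some union of leaves of $\spn\{E_a\}$ is a hypersurface transverse to $E$. It is the set $\{t=1\}$ for a scale with $dt(E_a)=0$. Let $\cH$ be the common kernel of $dt$ and the $dt\circ\I_a$. This is an $\HH$-invariant complement to $\cV$, preserved by the flows of $E$ and the $E_a$. These flows are homotheties, so they also preserve $\hn$. We may therefore define a connection $\widetilde\nabla$ on $\tM$ by lifting vector fields to $\cH$, applying $\hn$ and projecting. It is torsion-free because $\hn$ is, and it preserves $\tQ$ because $\hn\I_a=0$. Thus $\tQ$ is quaternionic.

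(a) Over $M_\pm$ take $t=|r|^{1/2}$, so that $\cH=\cV^\perp$. The tensor $h/r$ is invariant under $E$ and the $E_a$, and it restricts to $g_\pm$ on $\{r=\pm1\}$. Its restriction to $\cH$ descends to a $\tQ$-Hermitian metric $\tilde g_\pm$ of the stated signature. This metric is $\widetilde\nabla$-parallel because $dr|_\cH=0$, so it is quaternionic K\"ahler. The fibres of $M_\pm\to\tM_\pm$ are totally geodesic, and $\nabla_\xi k_a=\I_a\xi$ for horizontal $\xi$. O'Neill's formula \cite[9.36]{Bes} then gives
\[
\widetilde{\Ric}_\pm(\xi,\xi)=\Ric_\pm(\xi,\xi)+2\sum_a g_\pm(\nabla_\xi k_a,\nabla_\xi k_a)=(4m+8)\,g_\pm(\xi,\xi).
\]

(b) The hypersurface $\tM_0=N$ has tangent space $E^\perp/\cV$. Its largest $\HH$-invariant subspace is $\cV^\perp/\cV=H$.
\end{proof}

\begin{remark}
The converse \cite[Theorem 3.1]{GNW2} can be read off from Lemma \ref{cone}. A $3$-Sasaki metric $g$ has a hyperk\"ahler metric cone and satisfies $\Ric=(\dim M-1)g$ \cite{BG}. So $\Rho=g$, and $\hn$ is the Levi-Civita connection of $dt^2+t^2g$. Parallel tensors on $\hM$ are constant along the fibres of $\pi$ in the pullback of $\cT$. The hyperk\"ahler structure of the cone therefore descends to a parallel one on $\cT$.
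\end{remark}

\begin{remark}
If $\dim M=7$, part (a) of Theorem \ref{strat} and Step 1 are unchanged. In Step 2 we have $H=0$, and the coframes $(\eta^u_a)$ define a conformal structure on the $3$-manifold $N$. The conclusion of Lemma \ref{twistor} then amounts to LeBrun's definition of the twistor CR manifold of $N$ \cite{LeB}. Steps 3 and 4 show that $M_0$ is locally its Fefferman space, which is the situation constructed in \cite{Mar}.
\end{remark}

\begin{remark}
The argument is short because the hypothesis provides a hyperk\"ahler metric on a whole neighbourhood of $\cC$. It does not reprove Alt's theorem for an abstract conformal manifold, where no such neighbourhood is given. It shows that Theorem \ref{strat} does not require that theorem.
\end{remark}

\end{document}
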